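\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\Lotimes}{\otimes^{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
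\newtheorem{cor}[thm]{Corollary}
\renewcommand{\proofname}{\textbf{\textup{Proof}}}

\title{Symplectic bundles of higher rank without theta divisors over a curve of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M_n$ be the moduli space of semistable symplectic bundles of rank $2n$ over an arbitrary curve of genus two, and $\Xi$ its determinant line bundle. Hitching showed that for $n=2$ the system $|\Xi|$ has six base points, one for each Weierstrass point. We prove that for every $n\geq 2$ the Weierstrass points give six irreducible components of the base locus, of dimension $(n-2)(2n-3)$, and that for $n\geq 52$ all other components are strictly smaller. The least codimension of another component is $12n+O(1)$. The same statements hold for the locus of bundles without theta divisors. We also construct stable symplectic bundles without theta divisors in every even rank at least four. They show that some lower bound on $n$ is necessary.
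\end{abstract}

\section{Introduction}

Throughout, $X$ is a smooth complex projective curve of genus two, with canonical bundle $K$ and hyperelliptic involution $\iota$. It is not assumed to be general.

\medskip\noindent
\textbf{Definition:} By a \textsl{symplectic bundle} over $X$ we mean a vector bundle $W$ of rank $r=2n$ with a nondegenerate skew form $W\otimes W\to K$. We call it \textsl{stable} if the underlying vector bundle is stable.

\medskip
Such a bundle has slope one, so $\chi(W)=0$. Twisting by a theta characteristic converts this convention into the one with $\OO_X$-valued forms. The moduli space $\M_n$ of semistable symplectic bundles of rank $2n$ is an irreducible projective variety of dimension $n(2n+1)$. It maps injectively to the moduli space of vector bundles, and its Picard group is generated by the determinant bundle $\Xi$; see \cite[\S 1]{Hit} and \cite[\S 4]{Bea}. We let $\M_0$ be a point.

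\subsection*{Theta divisors and base points}

A vector bundle $F$ of slope one \textsl{has no theta divisor} if $h^0(X,F\otimes L)>0$ for all $L\in\Pic^0(X)$. Let $\B_n\subset\M_n$ be the closed set of symplectic bundles with this property. By Beauville \cite[Prop.\ 4.7 (iii)]{Bea}, the system $|\Xi|$ attaches to $W$ a form of degree $n$ on the moduli space $\PP^3$ of rank two bundles with trivial determinant, vanishing at those $F$ with $h^0(W\otimes F)>0$. Thus $W$ is a base point when this form is zero, and lies in $\B_n$ when it vanishes on the Kummer quartic. Hence
\begin{equation}\label{incl}
\Bs|\Xi|\subseteq\B_n,\qquad\text{with equality for } n\leq 3 .
\end{equation}
We treat both loci. Our starting point is the following result, conjectured by Beauville.

\begin{thm}[Hitching \cite{Hit}]\label{hit}
The locus $\B_2$ consists of six stable bundles $W_w$, indexed by the Weierstrass points $w$ of $X$.
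\end{thm}

The $W_w$ are among the bundles constructed by Raynaud \cite{Ray}. Pauly found all the rank four bundles without theta divisors in genus two \cite{Pau2}, and extended Hitching's construction to all hyperelliptic curves \cite{Pau1}. In higher rank one obtains base points by taking direct sums. For vector bundles, this has been used to bound the dimension of the base locus from below by Popa \cite{Pop}, Arcara \cite{Arc} and Casalaina-Martin, Gwena and Teixidor i Bigas \cite{CGT}. In the symplectic case it gives the subvarieties
\[ Z_w:=\{W_w\oplus W' : W'\in\M_{n-2}\}\subset\M_n , \]
which have dimension $(n-2)(2n-3)$ and codimension $8n-6$. They lie in $\Bs|\Xi|$, because adding a fixed summand pulls the determinant bundle back to the determinant bundle. Our main result supplies the matching upper bound.

\begin{thm}\label{main}
Let $n\geq 2$, and let $\B$ be either $\Bs|\Xi|\subset\M_n$ or $\B_n$.
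\begin{enumerate}
\item[(a)] The $Z_w$ are six distinct irreducible components of $\B$.
\item[(b)] If $n\geq 52$, then $\dim\B=(n-2)(2n-3)$, and the $Z_w$ are the only components of this dimension. Thus the components of maximal dimension are in canonical bijection with the Weierstrass points.
\item[(c)] For $n$ larger than a constant independent of $X$, every other component of $\B$ has codimension at least $12n-93$. For every $n\geq 3$, some other component has codimension at most $12n-19$.
\end{enumerate}
\end{thm}

The last assertion comes from a generalisation of the construction of the $W_w$ by restriction from the Jacobian.

\begin{thm}\label{examples}
For every $n\geq 2$, the locus $\B_n$ contains an irreducible family of stable bundles of dimension $(n+1)(n-2)$.
\end{thm}

For $n=3$ this family has dimension four, whereas $\dim Z_w=3$, so the dimension formula in (b) is false for both loci. For $n=4$ it has dimension $10=\dim Z_w$, so the conclusion of (b) also fails for $\B_4$. We do not know whether (b) holds for $5\leq n\leq 51$.

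\medskip
The proof runs as follows. After some preliminaries in \S 2, we view a stable $W\in\B_n$ as a sheaf on the Jacobian, and show in \S 3 that it is destabilised at a wall for Bridgeland stability. The use of such walls to study sections of sheaves on a curve in an abelian surface is due to Bayer and Li \cite{BL}. If the destabilising object has small degree, then $W$ has a subbundle of bounded rank and degree at least six, and a parameter count applies (\S 4). If it has large degree, we produce many conormal vectors to $\B_n$ at $W$. This is the main step. It is carried out in \S 5, by an intersection computation on $X\times X$. Part (a) is proved in \S 6, Theorem \ref{examples} in \S 7, and parts (b) and (c) in \S 8. The last section contains an application.

\section{Sheaves on the Jacobian}

Choose any Weierstrass point $w$, and embed $X$ in $J=\Pic^0(X)$ by $i(x)=\OO_X(x-w)$. The image is a symmetric theta divisor $\Theta$, with $\Theta^2=2$ and $\OO_J(\Theta)|_X=K$. We identify $\Pic^0(J)$ with $J$ by restriction to $X$.

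\medskip\noindent
\textbf{Notation:} For $P\in D^b(J)$ we write $\ch P=(\rk P,c_1(P),\chi(P))$ and $\deg P=c_1(P)\cdot\Theta$. Slopes on $J$ are normalised by $\mu=\deg/(2\rk)$, so that $\mu(\OO_J(\Theta))=1$.

\medskip
By Bogomolov's inequality and the Hodge index theorem, a $\mu$-semistable torsion free sheaf $S$ satisfies
\begin{equation}\label{bog}
\chi(S)\leq \rk(S)\,\mu(S)^2 .
\end{equation}
Put $\DD P=R\mathcal{H}om(P,\OO_J)[1]$. This functor changes the signs of $\rk$ and $\chi$, and preserves $c_1$. For a vector bundle $W$ over $X$ we have $\DD(i_*W)=i_*(W^*\otimes K)$. So for $W$ symplectic, $E=i_*W$ has Chern character $(0,r\Theta,0)$ and comes with an isomorphism $E\cong\DD E$.

\subsection*{Raynaud bundles}

Let $\Phi$ be the Fourier--Mukai transform \cite{Muk}, and $\Phi^j$ its cohomology sheaves. It is an autoequivalence with $\Phi\circ\Phi=(-1)^*[-2]$. The derived fibre of $\Phi P$ at $L$ is $R\Gamma(P\otimes L)$, and on Chern characters $\Phi$ sends $(a,k\Theta,h)$ to $(h,-k\Theta,a)$. A bundle $F$ of slope one over $X$ has no theta divisor exactly when the torsion free sheaf $\Phi^0(i_*F)$ is nonzero.

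If $N$ is a line bundle numerically equivalent to $-k\Theta$ with $k>0$, then $R=\Phi^{-1}N$ is a $\mu$-semistable vector bundle of slope $1/k$, by \cite[Prop.\ 3.11]{Muk}. We have $H^j(R\otimes L)=0$ for all $j>0$ and $L\in\Pic^0(J)$, and for every sheaf $P$,
\begin{equation}\label{adj}
\Hom(R,P)=\Hom(N,\Phi^0P).
\end{equation}
We call $R$ a \textsl{Raynaud bundle}. The rank four bundle $M=\Phi^{-1}\OO_J(-2\Theta)$ carries a symplectic form with values in $\OO_J(\Theta)$, constructed by Beauville, and $M|_X\cong W_w$; see \cite[\S 9]{Hit}. From the sequence $0\to M^*\to M\to i_*W_w\to 0$ we see that
\begin{equation}\label{FMW}
\Phi^0(i_*W_w)=\OO_J(-2\Theta)\quad\text{and}\quad\Phi^1(i_*W_w)\text{ is a line bundle.}
\end{equation}

\subsection*{Stability conditions}

Let $\mathcal T$ consist of the sheaves all of whose nonzero torsion free quotients have $\mu>0$, and $\mathcal F$ of the torsion free sheaves all of whose nonzero subsheaves have $\mu\leq 0$. The complexes with $\cH^{-1}\in\mathcal F$, $\cH^0\in\mathcal T$ and no other cohomology form an abelian category $\cA$, on which $\deg\geq 0$. For $t>0$ and $0\neq P\in\cA$ put
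\[ \nu_t(P)=\frac{\chi(P)-t\rk P}{\deg P}, \]
with the value $+\infty$ if $\deg P=0$. We need the following known facts.

\begin{thm}\label{stab}
\begin{enumerate}
\item[(i)] For $P\in\cA$, the set of $t$ for which $P$ is $\nu_t$-stable is open.
\item[(ii)] The $\nu_t$-semistable objects with $\nu_t=0$, together with zero, form an abelian category $\cS_t$ of finite length. Its simple objects are the stable ones.
\item[(iii)] The functor $\DD$ restricts to an exact anti-equivalence of $\cS_t$.
\end{enumerate}
\end{thm}
\begin{proof}
Up to a positive factor, $\nu_t$ is the slope of the Bridgeland stability condition with $B$-field zero and ample class $\sqrt t\,\Theta$. For (i) and (ii) see \cite{Bri}, \cite{AB} or \cite[\S\S 5--6]{MS}. Part (iii) is the duality theorem of \cite{Mar}, for trivial canonical bundle and phase $1/2$.
\end{proof}

It is clear from the definitions that $\cS_t$ is also preserved by translations.

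\section{A destabilising subobject}

In this section $W\in\B_n$ is stable and $E=i_*W$. We attach some numerical invariants to $W$ and find the constraints that they satisfy.

A subobject $A$ of $E$ in $\cA$ is a sheaf in $\mathcal T$. The sheaf map $A\to E$ gives an exact sequence of sheaves
\begin{equation}\label{AG}
0\to A'\to A\to i_*G\to 0,
\end{equation}
where $G$ is a subsheaf of $W$ and $A'=\cH^{-1}(E/A)$ lies in $\mathcal F$. Multiplication by an equation of $\Theta$ gives a map $A(-\Theta)\to A'$ which is generically an isomorphism. Therefore, if $\rk A>0$,
\begin{equation}\label{mumin}
\mu_{\min}(A')\geq\mu_{\min}(A/\mathrm{torsion})-1 .
\end{equation}

\begin{lemma}\label{wall}
For some $t>0$, the object $E$ lies in $\cS_t$ and is not simple there.
\end{lemma}
\begin{proof}
Let $A$ be a nonzero proper subobject of $E$. It has positive degree, since $E$ has no subsheaf of finite length. If $\rk A=0$ then $A'=0$, and $\chi(A)=\chi(G)<0$ by stability of $W$. Otherwise the Harder--Narasimhan slopes of $A'$ lie in $(-1,0]$ by (\ref{mumin}), so $\chi(A)\leq\chi(A')\leq\rk A$ by (\ref{bog}). Hence $E$ is $\nu_t$-stable for $t>1$.

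As $\Phi^0E\neq 0$, by (\ref{adj}) there is a nonzero map $R\to E$ from some Raynaud bundle; this observation is due to Hein \cite{Hein}. Let $P$ be its kernel and $A$ its image in $\cA$. Both are sheaves in $\mathcal T$, so $H^2(P\otimes L)=\Hom(P,L^{-1})^*=0$ for all $L\in\Pic^0(J)$. It follows that $H^j(A\otimes L)=0$ for $j>0$ and all $L$. Thus $\Phi A$ is a nonzero vector bundle, and its rank $\chi(A)$ is positive. So $A$ destabilises $E$ for small $t$.

Let $t$ be the supremum of the values at which $E$ is not stable. Then $E$ is $\nu_t$-semistable by continuity, and is not $\nu_t$-stable by Theorem \ref{stab} (i).
\end{proof}

Fix such a $t$ and write $\cS=\cS_t$. Choose an exact sequence
\[ 0\to A\xrightarrow{f}E\xrightarrow{q}Q\to 0 \]
in $\cS$ with $A$ simple, and put
\[ \ch A=(a,\ell,h),\qquad e=\ell\cdot\Theta . \]
We saw that proper subobjects of rank zero have $\chi<0$. Hence $a>0$ and $h=ta>0$. The simple object $\DD A$ has rank $-a$, so the composite $A\to E\cong\DD E\to\DD A$ vanishes. Setting $B=\DD Q$, we obtain a filtration in $\cS$
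\[ A\subseteq B\subset E,\qquad E/B\cong\DD A,\qquad \ch B=(a,r\Theta-\ell,h). \]
Like $A$, the object $B$ is a sheaf. The endomorphisms of $E$ are scalars, so the isomorphism $E\cong\DD E$ is proportional to its dual, and $\DD$ takes the inclusion $A\to B$ to a nonzero multiple of the projection $E/A\to E/B$. For the same reason,
\begin{equation}\label{homs}
\Hom(E,B)=0,\qquad\text{and hence}\qquad\Hom(Q,A)=0 .
\end{equation}

\begin{lemma}\label{numerics}
We have $2ah\leq\ell^2\leq e^2/2$, $a\geq 4h$ and $4\leq e\leq r$. The rank $\rho$ and degree $\delta$ of the subsheaf $G\subseteq W$ in (\ref{AG}) satisfy
\[ \rho\leq e^2/4\qquad\text{and}\qquad\rho\leq\delta^2/4 . \]
If $\rho<r$ then $\delta\geq 6$.
\end{lemma}
\begin{proof}
As $a\neq 0$, the trace $\Ext^1(A,A)\to H^1(\OO_J)$ is surjective. Since $\End A=\C$, we get $2ah-\ell^2=\chi(A,A)\leq 0$. The Hodge index theorem gives $\ell^2\leq e^2/2$, and $\deg(B/A)\geq 0$ gives $e\leq r$. Put $\alpha=\sqrt t$ and $x=a\alpha=\sqrt{ah}$. Then $e\geq 2x$ and $a\leq x^2$.

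The last Harder--Narasimhan quotient $S$ of $A/\mathrm{torsion}$ is a quotient of $A$ in $\cA$. So $\chi(S)\geq t\rk S$, and $\mu(S)\geq\alpha$ by (\ref{bog}). If $S'$ is the first Harder--Narasimhan subsheaf of $A'$, then $S'[1]$ is a subobject of $Q$. So $\chi(S')\geq t\rk S'$, and $\mu(S')\leq-\alpha$. By (\ref{mumin}), the Harder--Narasimhan factors of $A'$ have ranks $a_j$ and slopes $-\lambda_j$ with
\[ \textstyle\sum a_j=a,\qquad\alpha\leq\lambda_j\leq 1-\alpha . \]
In particular $\alpha\leq 1/2$. Thus $a\geq 4h$, $x\geq 2$ and $e\geq 4$.

Now $\ch(i_*G)=(0,\rho\Theta,\delta-\rho)$. From (\ref{AG}) and (\ref{bog}) we get
\[ \rho=\frac e2+\sum a_j\lambda_j,\qquad h+\rho-\delta\leq\sum a_j\lambda_j^2 . \]
Using $\lambda_j(1-\lambda_j)\geq\alpha(1-\alpha)$ and $h=a\alpha^2$, we deduce
\begin{equation}\label{three}
\rho\leq\frac e2+x^2-x,\qquad\delta\geq\frac e2+x,\qquad\rho-\delta\leq x^2-2x .
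\end{equation}
As $x\leq e/2$, the first inequality gives $\rho\leq e^2/4$. The second gives $x\leq\delta/2$, and then the third gives $\rho\leq\delta^2/4$.

If $\rho<r$ then $0<\delta<\rho\leq\delta^2/4$ by stability of $W$, so $\delta\geq 5$. Suppose $\delta=5$. Then $x\leq 5/2$ and $x^2-2x\geq 1$, so the integer $x^2=ah$ equals $6$. From $2x\leq e\leq 10-2x$ we get $e=5$, and then $\ell^2=12$. The class $\ell-2\Theta$ has square zero and degree one. It is therefore pulled back from an elliptic quotient of $J$ onto which $X$ maps with degree one. This is impossible.
\end{proof}

\section{Subbundles of small rank}

The next count will be applied to $G$ when $e$ is small. Put
\[ \gamma(\rho,\delta)=\max\left\{\rho^2,\ (\rho-1)\delta+\tfrac12\rho(\rho+1)\right\}. \]
For $0<\rho<r$ and $\delta>0$, the quantity $r\delta-\gamma(\rho,\delta)$ increases with $\delta$ and decreases with $\rho$.

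\begin{lemma}\label{count}
Let $0<\rho<r$ and $\delta>0$. The stable $W\in\M_n$ having a subsheaf of rank $\rho$ and degree at least $\delta$ form a locus of codimension at least $r\delta-\gamma(\rho,\delta)$.
\end{lemma}
\begin{proof}
By monotonicity it suffices to consider subbundles $F$ of degree exactly $\delta$. Let $I=F\cap F^\perp$, an isotropic subbundle of rank $k$ and degree $b$, say. Then $W'=I^\perp/I$ is symplectic, and the form is generically nondegenerate on its subbundle $F'=F/I$. Hence $\deg F'\leq\rk F'$, that is,
\begin{equation}\label{degI}
b\geq\delta-\rho+k .
\end{equation}
Let $\mathfrak p\subset\spl(W)$ be the stabiliser of $I$, and $\cH=\mathcal{H}om(F',W'/F')$. The space $T$ of first order deformations of the triple $(W,I,F')$ fits into an exact sequence
\[ 0\to H^0(\cH)\to T\to H^1(\mathfrak p)\to H^1(\cH). \]
Generically $W'=F'\oplus F'^\perp$, so $\mathfrak p\to\spl(W')\to\cH$ is generically surjective. The last arrow is therefore surjective. Also $H^0(\mathfrak p)=0$, as $W$ is stable. Thus
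\[ \dim T=\dim\M_n+\chi(\spl(W)/\mathfrak p)+\chi(\cH). \]
The bundle $\spl(W)/\mathfrak p$ is an extension of $\Sym^2I^*\otimes K$ by $\mathcal{H}om(I,W')$. By Riemann--Roch,
\[ \dim\M_n-\dim T=(r-2k)\delta+(k+1)b-\tfrac12k(k+1)-(\rho-k)^2 . \]
For $k=0$ this is $r\delta-\rho^2$. For $1\leq k\leq\rho$, by (\ref{degI}) it is at least
\[ r\delta-\rho^2+(k-1)(\rho-\delta-k/2). \]
This is concave in $k$, and the smaller of its values at $k=1$ and $k=\rho$ is $r\delta-\gamma(\rho,\delta)$.
\end{proof}

\section{Conormal vectors and the difference map}

Let $Z\subseteq\B_n$ be an irreducible subvariety whose general point is stable. Let $W$ be a very general point of $Z$, and keep the notation of \S 3. This section is devoted to the following estimate.

\begin{prop}\label{key}
The codimension of $Z$ in $\M_n$ satisfies
\[ 16\codim Z\ \geq\ \varphi_r(e):=(4e+24)r-3e^2-12e+28 . \]
\end{prop}

\subsection{Some conormal vectors}

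The space $\M_n$ is smooth at $W$, with tangent space $H^1(X,\spl(W))$ and cotangent space $H^0(X,\Sym^2W)$. The maps of $A$ and $B$ to $E$, followed by symmetrisation, give
\begin{equation}\label{petri}
H^0(J,A\Lotimes B)\to H^0(X,W\otimes W)\to H^0(X,\Sym^2W).
\end{equation}

\begin{lemma}\label{conormal}
The image of (\ref{petri}) annihilates $T_WZ$.
\end{lemma}
\begin{proof}
We work \'etale locally on $Z$, so that there is a universal bundle. The triples consisting of a point $W'\in Z$, a coherent sheaf on $J$ and a map from it to $i_*W'$ are parametrised by countably many flat families of finite type. By generic smoothness and noetherian induction, we may suppose that the base of each family is either smooth over $Z$ or does not dominate $Z$. As $W$ is very general, $(W,A,f)$ occurs in a family of the first kind. So $(A,f)$ deforms along any $\xi\in T_WZ$. Viewing $\xi$ in $\Ext^1(E,E)$, this gives $\xi f=f\eta$ for some $\eta\in\Ext^1(A,A)$. Hence $q\xi f=0$.

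We have $H^0(A\Lotimes B)=\Ext^1(Q,A)$ and $H^0(E\Lotimes E)=\Ext^1(E,E)$. Under these identifications, the first map in (\ref{petri}) is, up to a nonzero scalar, $\phi\mapsto f\phi q$ followed by the edge map
\[ \Ext^1(E,E)\to H^0(\mathcal{E}xt^1(E,E))=H^0(X,\End W\otimes K)=H^0(X,W\otimes W). \]
By duality for the closed immersion $i$, this edge map is Serre dual to the inclusion $H^1(X,\End W)\to\Ext^1(E,E)$. So the image of $\phi$ pairs with $\xi$ to give a multiple of $\mathrm{tr}(\xi f\phi q)=\pm\mathrm{tr}(q\xi f\phi)=0$. Finally, skew tensors pair to zero with $\spl(W)$, so symmetrising does not change the pairing.
\end{proof}

It remains to bound the rank of (\ref{petri}) from below. For this we translate one of the two factors, which makes the corresponding map injective, and then control the loss of rank as the translation tends to zero.

\subsection{A sheaf on the Jacobian}

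Let $d\colon J\times J\to J$ be the difference map, and put $P*P'=Rd_*(P\boxtimes P')$. Up to the sign in $d$, this is the Pontryagin product of \cite{Muk}. Its derived fibre at $z\in J$ is
\[ R\Gamma(t_z^*P\Lotimes P')=R\Hom(\DD P',t_z^*P)[1], \]
where $t_z$ is translation. By Grothendieck--Riemann--Roch,
\begin{equation}\label{chconv}
\rk(P*P')=\chi(P\Lotimes P'),\qquad c_1(P*P')=\chi(P')c_1(P)+\chi(P)c_1(P').
\end{equation}

Suppose $P,P'\in\cS$. By Serre duality, the fibre at $z$ has cohomology only in degrees $-1$, $0$ and $1$, and the outer groups are $\Hom(\DD P',t_z^*P)$ and $\Hom(t_z^*P,\DD P')^*$. They vanish unless $t_z^*P$ and $\DD P'$ have a common Jordan--H\"older factor. Now for simple $S,S'\in\cS$ we have $c_1(S)\neq 0$. Taking determinants, we see that the $z$ with $t_z^*S\cong S'$ lie in a proper closed subset, which is finite if $c_1(S)^2\neq 0$. Since $\ell^2>0$, we conclude:
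\begin{enumerate}
\item[(I)] $P*P'$ is generically a vector bundle in degree zero. So at the generic point of $J$, the operation $*$ is exact on $\cS$ in each variable.
\item[(II)] $A*P$ and $P*A$ are vector bundles in degree zero outside a finite set.
\item[(III)] $A*A$ is a vector bundle everywhere, because the simple objects $t_z^*A$ and $\DD A$ have different ranks.
\end{enumerate}
Define
\[ V_0=d_*(A\boxtimes A),\qquad V_1=d_*(A\boxtimes B),\qquad V_2=d_*(B\boxtimes A). \]
The inclusion $A\to B$ induces maps $j_1\colon V_0\to V_1$ and $j_2\colon V_0\to V_2$. We put
\[ V=\Coker\big((j_1,-j_2)\colon V_0\to V_1\oplus V_2\big). \]
Let $m\colon X\times X\to J$ be the restriction of $d$, and $\cE=W\boxtimes W$. There is a natural map $V\to m_*\cE$. Exchanging the factors lifts $-1_J$ to involutions of $V$ and $m_*\cE$, and this map is equivariant.

\begin{lemma}\label{V}
The map $V\to m_*\cE$ is generically injective, and $V$ is locally free outside a finite set not containing $0$. If $v$ is the rank of $V$ and $p$ the dimension of the invariant part $V(0)^+$ of its fibre at $0$, then
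\[ v=2er-3\ell^2+2ah,\qquad\deg V=2h(2r-e),\qquad p=\tfrac12v+2h . \]
\end{lemma}
\begin{proof}
By (I), at the generic point $V_1$ and $V_2$ are subspaces of $E*E$. Their intersection lies in
\[ (A*E)\cap(E*A)=\Ker(A*E\to E*Q)=\Ker(A*E\to A*Q)=A*A . \]
This proves generic injectivity. By (II), applied to $P=B$ and $P=B/A$, the sheaf $V$ is locally free outside a finite set.

Since $\Hom(\DD B,A)=0$ by (\ref{homs}), near $0$ the complex $A*B$ is represented by vector bundles in degrees $0$ and $1$. So there $V_1$ is a kernel of a map of vector bundles on a smooth surface, and is locally free. The same holds for $V_2$. To see that $V$ is locally free at $0$, we show that $(j_1,-j_2)$ is injective on the fibre. By (III), it is enough to show that
\[ V_0(0)=\Ext^1(E/B,A)\longrightarrow\Ext^1(E/A,A)\oplus\Ext^1(E/B,B) \]
is injective. Let $\zeta$ be in the kernel. As its first image vanishes, $\zeta$ is the push-out of $0\to B\to E\to E/B\to 0$ along some map $\psi\colon B\to B/A\to A$. As its second image vanishes, the composite of $\psi$ with $A\to B$ extends to a map $E\to B$. By (\ref{homs}) we get $\psi=0$, and so $\zeta=0$.

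By (\ref{chconv}) and (II), the sheaves $V_1$ and $V_2$ have rank $2ah+er-\ell^2$ and first Chern class $hr\Theta$, while $V_0$ has rank $2ah+\ell^2$ and first Chern class $2h\ell$. This gives $v$ and $\deg V$.

Lastly, the involution has trace zero on $V_1(0)\oplus V_2(0)$. The exchange of factors on $V_0(0)=R\Gamma(A\Lotimes A)$ has trace $\chi(\Sym^2A)-\chi(\bigwedge^2A)=4h$, the powers being derived. The map $(j_1,-j_2)$ is anti-equivariant, so the trace on $V(0)$ is $4h$. Thus $2p-v=4h$.
\end{proof}

\subsection{An intersection computation on $X\times X$}

Let $\Delta$ be the diagonal, $\Gamma$ the graph of $\iota$, and $X_1,X_2$ fibres of the two projections. The map $m$ contracts $\Delta$ to $0$ and is finite elsewhere. It has degree two, with covering involution $\sigma(x,y)=(\iota y,\iota x)$. This involution preserves $\Delta$, fixes $\Gamma$ pointwise and exchanges the two rulings. Put
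\[ H=X_1+X_2+\Gamma . \]
Since $\Gamma^2=-2$ and $\Gamma\cdot\Delta=6$, we have $H\cdot\Gamma=0$, so $H$ is nef, and $H\cdot\Delta=8$. On $X_1$ and $X_2$ the map $m$ is a translate of $\pm i$, and on $\Gamma$ it is $2i$. Hence
\begin{equation}\label{six}
H\cdot m^*\det V=(1+1+4)\deg V=6\deg V .
\end{equation}
Consider the vector bundle
\[ \cE'=\Ker\big(\cE\to\cE|_\Delta=W\otimes W\to\Sym^2W\big). \]
A local section of $\cE$ which is anti-invariant under the exchange of factors lies in $\cE'$.

\begin{lemma}\label{slope}
If $\Lambda$ is a line bundle with a nonzero map to $\bigwedge^v(\cE'\oplus\sigma^*\cE')$, then $H\cdot\Lambda\leq 2v+4$.
\end{lemma}
\begin{proof}
As $H$ is nef, we may divide out the divisor of zeros, and assume that the map is nonzero on every curve. On $X_j$, the bundles $\cE'$ and $\sigma^*\cE'$ are subsheaves of $W^{\oplus r}$ and $\iota^*W^{\oplus r}$, which are semistable of slope one. Exterior powers of semistable bundles are semistable, so $\Lambda\cdot X_j\leq v$.

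The curve $\Gamma$ meets $\Delta$ transversally at the six Weierstrass points, and the exchange of factors acts on it as $\iota$. Hence $\cE'|_\Gamma$ is the subsheaf of $W\otimes\iota^*W$ generated by anti-invariant local sections, and is the pullback of a bundle on $X/\iota=\PP^1$. So $\cE'|_\Gamma\cong\bigoplus K^{k_j}$ for some integers $k_j$. Since $W$ is stable,
\[ \sum_{k_j>0}k_j\leq h^0(W\otimes\iota^*W\otimes K^{-1})=\dim\Hom(W,\iota^*W)\leq 1 . \]
As $\sigma^*\cE'|_\Gamma\cong\cE'|_\Gamma$, it follows that $\Lambda\cdot\Gamma\leq 2\deg K=4$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Proposition \ref{key}}}]
Let $u\colon m^*V\to\cE$ be adjoint to $V\to m_*\cE$. By Lemma \ref{V}, the map
\[ (u,\sigma^*u)\colon m^*V\to\cE\oplus\sigma^*\cE \]
is generically injective. Along $\Delta$, the map $u$ is given by an equivariant linear map $V(0)\to H^0(X,W\otimes W)$. Every element of $V(0)^+$ is the sum of an element coming from $V_1(0)$ and its conjugate. So $V(0)^+$ maps into the image of (\ref{petri}). Let $s$ be the rank of the map on $V(0)^+$. By Lemma \ref{conormal},
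\[ s\leq\codim Z . \]

Near $0$, choose a frame of $V$ consisting of $v-p$ anti-invariant and $p$ invariant sections, such that $p-s$ of the invariant ones give sections of $\cE$ vanishing on $\Delta$. The anti-invariant ones give sections of $\cE'$. An invariant section of $\cE$ vanishing on $\Delta$ is locally the product of an anti-invariant equation of $\Delta$ and an anti-invariant section, so it lies in $\cE'(-\Delta)$. The remaining $s$ sections lie in $\cE\subset\cE'(\Delta)$. The same holds after applying $\sigma^*$. Therefore $\bigwedge^v(u,\sigma^*u)$ defines a nonzero map
\[ m^*\det V\otimes\OO\big((p-2s)\Delta\big)\longrightarrow\textstyle\bigwedge^v(\cE'\oplus\sigma^*\cE') \]
outside a finite set, and hence on all of $X\times X$. By Lemma \ref{slope} and (\ref{six}),
\[ 6\deg V+8(p-2s)\leq 2v+4 . \]
Substituting the values from Lemma \ref{V}, we find
\[ 16s\geq 12h(2r-e)+4er-6\ell^2+4ah+16h-4 . \]
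By Lemma \ref{numerics} we have $e\leq r$, $a\geq 4h\geq 4$ and $\ell^2\leq e^2/2$. So the right hand side is at least $\varphi_r(e)$.
\end{proof}

\section{The six components}

Here we prove Theorem \ref{main} (a). A general point of $Z_w$ has $W_w$ as its only stable summand without a theta divisor, so the $Z_w$ are distinct. In view of (\ref{incl}), it remains to prove the following.

\begin{prop}\label{components}
For every $n\geq 2$, each $Z_w$ is an irreducible component of $\B_n$.
\end{prop}
\begin{proof}
Use the embedding $i$ based at $w$. Choose distinct integral curves $C_1,\dots,C_{n-2}$ in $|2\Theta|$. Each is invariant under $-1_J$, and by \cite{NR} is the theta divisor of a polystable $F_j\in\M_1$. Put
\[ W_0=W_w\oplus F_1\oplus\dots\oplus F_{n-2} . \]
Suppose $Z_w$ is not a component. As $W_0$ is polystable and lies on no other $Z_{w'}$, there is a family $W_s$ of semistable symplectic bundles without theta divisors over a smooth pointed curve $(S,0)$, with central fibre $W_0$, such that $W_s\notin\bigcup Z_{w'}$ for $s\neq 0$.

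Represent the transforms $\Phi(i_*W_s)$ by a map $\partial$ of vector bundles of equal rank on $S\times J$. By (\ref{FMW}), the kernel of $\partial_0$ is $\OO_J(-2\Theta)$, and its cokernel is the direct sum of a line bundle and the sheaves $\Phi^1(i_*F_j)$. So $\partial$ has generic corank one, and the entries of the adjugate of $\partial_0$ generate the ideal of $\sum C_j$.

The kernel $\mathcal N$ of $\partial$ is reflexive of rank one, so invertible. A local generator $\beta$ vanishes, as a vector, only in codimension at least two. Thus $\mathcal N_0\to\Ker\partial_0$ is nonzero. Let $C$ be its divisor of zeros. By Serre duality and the symplectic form, the transpose of $\partial$ represents $(-1)^*\Phi(i_*W_s)$. So a local generator $\beta'$ of its kernel vanishes on $\{0\}\times(-1)^*C$. The adjugate of $\partial$ is a rational multiple of $\beta\otimes\beta'$, and the multiple is regular since $\beta\otimes\beta'$ vanishes only in codimension at least two. Restricting to $s=0$ gives
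\[ C+(-1)^*C\leq\textstyle\sum C_j . \]
The right hand side is reduced with invariant components, so $C=0$.

Hence $\mathcal N_s$ is a translate of $\OO_J(-2\Theta)$, and $\Phi^{-1}\mathcal N_s=M\otimes L_s$ for some $L_s\in\Pic^0(J)$. By (\ref{adj}) there is a nonzero map $W_w\otimes L_s\to W_s$. So the polystable representative of $W_s$ has the summand $W_w\otimes L_s$.

The condition that $h^0(W\otimes L)\geq 2$ for all $L$ defines a closed invariant subset of the parameter scheme of which $\M_n$ is the GIT quotient. This subset misses the closed orbit of $W_0$, so its image in $\M_n$ is closed and misses $W_0$. Therefore, for $s$ near $0$, the summand $W_w\otimes L_s$ has multiplicity one and is the only stable summand without a theta divisor. It is then isomorphic to its Serre dual, and the symplectic form is nondegenerate on it. By Theorem \ref{hit} it is some $W_{w'}$. So $W_s\in Z_{w'}$, a contradiction.
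\end{proof}

\section{Families of stable bundles without theta divisors}

In this section we prove Theorem \ref{examples}. We deform $\OO_J(\Theta)$-valued symplectic bundles on $J$ and restrict them to $X$.

Let $C_1,\dots,C_{n-2}$ now be distinct translates of $\Theta$, and let $\eta_j$ be a line bundle of degree $-1$ on $C_j$. Then $U_j=\Phi^{-1}(\eta_j[-1])$ is a vector bundle with Chern character $(2,\Theta,0)$. Twisting $\eta_j$ by $\Pic^0(J)$ translates $U_j$, so we can arrange that $\det U_j=\OO_J(\Theta)$. Then
\[ U_0=M\oplus U_1\oplus\dots\oplus U_{n-2} \]
is symplectic with values in $\OO_J(\Theta)$, and $\ch U_0=(2n,n\Theta,1)$.

Applying $\Phi$, we see that the summands have only scalar endomorphisms, that $\Hom(U_j,U_k)=0$ for distinct $j,k\geq 1$, and that $\Hom(M,U_j)=0$. By self-duality $\Hom(U_j,M)=0$ as well. So $H^0(\spl(U_0))=0$, and $H^2(\spl(U_0))=0$ by Serre duality. The formal twist $U_0(-\Theta/2)$ has Chern character $(2n,0,1-n/2)$, and $\spl(U_0)$ is its symmetric square. Hence the symplectic bundle $U_0$ has a smooth versal deformation space $T$, with
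\[ \dim T=-\chi(\spl(U_0))=(2n+2)(n/2-1)=(n+1)(n-2). \]
For general $L$, the bundles $U_j\otimes L$ and $U_j(-\Theta)\otimes L=U_j^*\otimes L$ with $j\geq 1$ have no cohomology. So $U_j|_X$ has a theta divisor and is semistable. After shrinking $T$, we may assume for all $U\in T$ that $U|_X$ is semistable, that $H^2(U\otimes L)=0$ for all $L$, that $\Phi^1U$ is torsion, and that the Kodaira--Spencer map at $U$ is bijective.

\begin{lemma}\label{finite}
For general $U\in T$, the sheaf $\Phi^1U$ has finite length.
\end{lemma}
\begin{proof}
The tangent space to $T$ has the summands $\Ext^1(M,U_j)=H^0(\eta_j(2\Theta))\cong\C^2$. Take a curve in $T$ through $U_0$, with parameter $s$, whose tangent vector has a nonzero component $b_j$ in each. By semicontinuity it suffices to treat a general point of this curve. If the support of $\Phi^1$ contained a curve there, then in the total space it would contain a surface, other than $s=0$, passing through some $\{0\}\times C_j$.

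Near a general point of $C_j$, with local equation $y$, the complex $\Phi U_0$ is $(0,y)\colon\OO^2\to\OO$. The first entry deforms to $sb$, where $b$ restricts to $b_j$ on $\{0\}\times C_j$. So $b$ is a unit, and near this point the support lies in $s=0$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{examples}}}]
Let $U$ be as in Lemma \ref{finite}, and $W=U|_X$. Then $N=\Phi^0U$ is a line bundle numerically equivalent to $-n\Theta$. Applying $\Phi^{-1}$ to the triangle $N\to\Phi U\to\Phi^1U[-1]$ gives an exact sequence
\[ 0\to P\to R\to U\to 0, \]
where $R$ is a Raynaud bundle and $P$ is an iterated extension of line bundles in $\Pic^0(J)$. By Serre duality, $\Phi(U^*)$ is represented by a generically injective map of vector bundles in degrees $1$ and $2$. So $\Phi^0(U^*)=\Phi^1(U^*)=0$, and the sequence $0\to U^*\to U\to i_*W\to 0$ gives $\Phi^0(i_*W)=N$. In particular $W\in\B_n$.

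Suppose $W$ has a proper nonzero subbundle $F$ of slope one. Either $F$ or $W/F$ has no theta divisor. In the second case $F^\perp\cong(W/F)^*\otimes K$ has none, so we may assume the first. Then $\Phi^0(i_*F)$ is a nonzero subsheaf of $N$, and the quotient lies in the torsion free sheaf $\Phi^0(i_*(W/F))$. So $\Phi^0(i_*F)=N$. By (\ref{adj}), the surjection $R\to i_*W$ factors through $i_*F$, which is absurd. Thus $W$ is stable.

Finally, $W$ determines $U$. Indeed, it determines $N$, and so the map $R\to i_*W$ up to a scalar. The kernel of this map is an extension of $U^*$ by $P$. All subsheaves of $U^*\subset R^*$ have negative slope, so $P$ is the slope zero part of the Harder--Narasimhan filtration of the kernel, and $U=R/P$. Moreover $\End U\subseteq\Hom(R,U)=\C$, so the form on $U$ is unique up to a scalar. As the Kodaira--Spencer map is injective, $T\to\M_n$ is generically finite onto its image.
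\end{proof}

\section{The dimension of the base locus}

We now prove Theorem \ref{main} (b) and (c). Let $c_n$ be the codimension in $\M_n$ of the set of stable points of $\B_n$.

\begin{prop}\label{stablecodim}
\begin{enumerate}
\item[(i)] If $n\geq 12$ then $c_n\geq 5n-4$.
\item[(ii)] If $n\geq 52$ then $c_n>8n-6$.
\item[(iii)] If $n$ is larger than a constant independent of $X$, then $c_n\geq 12n-93$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Z$ be a component of the stable locus and $W$ a very general point of $Z$, with invariants $e$, $\rho$ and $\delta$ as in Lemma \ref{numerics}. Recall that $4\leq e\leq r=2n$. The function $\varphi_r$ of Proposition \ref{key} is concave, and
\[ \varphi_r(4)=40r-68,\qquad\varphi_r(11)=68r-467,\qquad\varphi_r(18)=96r-1160, \]
while $\varphi_r(r)=r^2+12r+28$.

(i) For $r\geq 24$ we have $\varphi_r(r)\geq\varphi_r(4)$. So the integer $\codim Z$ is at least $5n-17/4$.

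(ii) For $r\geq 104$, both $\varphi_r(11)$ and $\varphi_r(r)$ exceed $16(4r-6)$. This settles the case $e\geq 11$. If $e\leq 10$, then Lemma \ref{numerics} gives $\rho\leq\min\{25,\delta^2/4\}$ and $\delta\geq 6$. As $W$ is very general, Lemma \ref{count} applies to $Z$, and gives
\[ \begin{array}{c|ccccc}
\delta & 6 & 7 & 8 & 9 & \geq 10\\ \hline
\rho\leq & 9 & 12 & 16 & 20 & 25\\
\codim Z\geq & 6r-93 & 7r-155 & 8r-256 & 9r-400 & 10r-625
\end{array} \]
Each entry of the last row exceeds $4r-6$ when $r\geq 104$.

(iii) For large $r$, both $\varphi_r(18)$ and $\varphi_r(r)$ exceed $16(6r-93)$, so we may assume $e\leq 17$. Then $\rho\leq 72$ and $\delta\geq 6$. Lemma \ref{count} gives the bound $6r-93$ if $\delta=6$, and $7r-72^2$ if $\delta\geq 7$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{main} (b) and (c)}}]
Since $\bigcup Z_w\subseteq\Bs|\Xi|\subseteq\B_n$, for the lower bounds on codimension it suffices to consider $\B_n\setminus\bigcup Z_w$. We may assume $n\geq 52$.

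Every point of $\M_n$ is represented by an orthogonal direct sum of stable symplectic bundles and of bundles $F\oplus(F^*\otimes K)$ with $F$ stable of slope one. If the sum lies in $\B_n$, then one summand has no theta divisor, because $J$ is irreducible. Let $2k$ be its rank. By Raynaud \cite[Cor.\ 1.7.4]{Ray}, semistable bundles of slope one and rank at most three over $X$ have theta divisors. Note also that
\[ \dim\M_n-\dim\M_k-\dim\M_{n-k}=4k(n-k). \]

Suppose the summand is $F\oplus(F^*\otimes K)$. By Serre duality $F$ has no theta divisor, so $k\geq 4$. As $F$ depends on at most $k^2+1$ parameters, these points have codimension at least $4k(n-k)+k^2+k-1$. By concavity this is at least $\min\{16n-45,\ n^2+n-1\}$, which exceeds both $8n-6$ and $12n-93$.

Suppose the summand is stable. Then $k\geq 2$, and if $k=2$ the point lies on some $Z_w$ by Theorem \ref{hit}. For $k\geq 3$ the codimension is at least $4k(n-k)+c_k$.
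\begin{itemize}
\item For $3\leq k\leq n-3$, this is at least $12n-36$, which exceeds both bounds.
\item For $k=n-2$ and $k=n-1$, by Proposition \ref{stablecodim} (i) it is at least $13n-30$ and $9n-13$ respectively. For $k=n$, part (ii) applies. In these three cases it therefore exceeds $8n-6$.
\item For $k\geq n-2$ and $n$ large, by part (iii) it is at least $4k(n-k)+12k-93\geq 12n-93$.
\end{itemize}
This proves (b) and the first assertion of (c).

Finally, let $n\geq 3$, and let $Y\subset\B_3$ be the four-dimensional family of Theorem \ref{examples}. By (\ref{incl}) it consists of base points. So the sums $W\oplus W'$ with $W\in Y$ and $W'\in\M_{n-3}$ form an irreducible subset of $\Bs|\Xi|\subset\M_n$, of codimension $12(n-3)+17=12n-19$. Its general point has no summand $W_w$, so it lies in a component other than the $Z_w$.
\end{proof}

\section{An application and future work}

For $L\in\Pic^0(X)$, write $\Xi_L=\{W\in\M_n:h^0(W\otimes L)>0\}$. This is the support of a member of $|\Xi|$. Theorem \ref{main} determines how many such conditions can be imposed independently.

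\begin{cor}
Let $n\geq 52$ and let $L_1,\dots,L_k$ be general. Then $\Xi_{L_1}\cap\dots\cap\Xi_{L_k}$ has pure codimension $k$ if and only if $k\leq 8n-6$.
\end{cor}
\begin{proof}
The intersection contains $Z_w$, so the condition is necessary. Conversely, an irreducible subvariety of codimension less than $8n-6$ is not contained in $\B_n$, so a general $\Xi_L$ meets it properly. We conclude by induction on $k$.
\end{proof}

The bound $52$ comes from the estimate $10r-625>4r-6$ in \S 8, and we have no reason to think it optimal. The families of Theorem \ref{examples} are smaller than the $Z_w$ as soon as $n\geq 5$. It is therefore natural to ask whether Theorem \ref{main} (b) holds for all $n\geq 5$; the estimates above are too weak to decide this. The full lists of components for $n=3$ and $n=4$, and the exact constant in Theorem \ref{main} (c), also remain to be found.

\begin{thebibliography}{99}

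\bibitem{Arc} D.\ Arcara, \emph{A lower bound for the dimension of the base locus of the generalized theta divisor}, C.\ R.\ Math.\ Acad.\ Sci.\ Paris 340 (2005), 131--134.

\bibitem{AB} D.\ Arcara and A.\ Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J.\ Eur.\ Math.\ Soc.\ 15 (2013), 1--38.

\bibitem{BL} A.\ Bayer and C.\ Li, \emph{Brill--Noether theory for curves on generic abelian surfaces}, Pure Appl.\ Math.\ Q.\ 13 (2017), 49--76.

\bibitem{Bea} A.\ Beauville, \emph{Orthogonal bundles on curves and theta functions}, Ann.\ Inst.\ Fourier 56 (2006), 1405--1418; arXiv:math/0504449.

\bibitem{Bri} T.\ Bridgeland, \emph{Stability conditions on $K3$ surfaces}, Duke Math.\ J.\ 141 (2008), 241--291.

\bibitem{CGT} S.\ Casalaina-Martin, T.\ Gwena and M.\ Teixidor i Bigas, \emph{Some examples of vector bundles in the base locus of the generalized theta divisor}, C.\ R.\ Math.\ Acad.\ Sci.\ Paris 347 (2009), 173--176.

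\bibitem{Hein} G.\ Hein, \emph{Raynaud's vector bundles and base points of the generalized theta divisor}, Math.\ Z.\ 257 (2007), 597--611.

\bibitem{Hit} G.\ H.\ Hitching, \emph{Rank four symplectic bundles without theta divisors over a curve of genus two}, arXiv:math/0604637.

\bibitem{MS} E.\ Macr\`i and B.\ Schmidt, \emph{Lectures on Bridgeland stability}, arXiv:1607.01262.

\bibitem{Mar} C.\ Martinez, \emph{Duality, Bridgeland wall-crossing and flips of secant varieties}, Internat.\ J.\ Math.\ 28 (2017); arXiv:1311.1183.

\bibitem{Muk} S.\ Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math.\ J.\ 81 (1981), 153--175.

\bibitem{NR} M.\ S.\ Narasimhan and S.\ Ramanan, \emph{Moduli of vector bundles on a compact Riemann surface}, Ann.\ of Math.\ 89 (1969), 14--51.

\bibitem{Pau1} C.\ Pauly, \emph{On the base locus of the linear system of generalized theta functions}, arXiv:0707.3364.

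\bibitem{Pau2} C.\ Pauly, \emph{Rank four vector bundles without theta divisor over a curve of genus two}, arXiv:0804.3001.

\bibitem{Pop} M.\ Popa, \emph{On the base locus of the generalized theta divisor}, arXiv:math/9812049.

\bibitem{Ray} M.\ Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull.\ Soc.\ Math.\ France 110 (1982), 103--125.

\end{thebibliography}

\end{document}
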